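# Almost-tiling the plane takes exponentially many ellipses

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Kuperberg, W. Kuperberg, Matoušek and Valtr packed the plane with ellipses of bounded diameter whose $(1+\varepsilon)$-enlargements cover it. The number of their ellipses per unit square, and the largest axis ratio, are bounded by $\exp(\varepsilon^{-1+o(1)})$. We prove that no such packing can improve either bound. Consequently, the Bárány number of ellipses with axis ratio at most $A$ is $(\log A)^{-1+o(1)}$.

## 1. Introduction

By a *packing* we mean a family of filled ellipses with pairwise disjoint interiors. If $E$ has center $c$, put $E^\varepsilon=c+(1+\varepsilon)(E-c)$. The sets $E^\varepsilon$ form the *$(1+\varepsilon)$-enlargement* of the packing, and $E$ *bites into* a set $X$ if $E^\varepsilon$ meets $X$. The *Bárány number* of a class of ellipses is the infimum of all $\varepsilon$ for which some packing from the class has a $(1+\varepsilon)$-enlargement covering the plane. These terms come from K. Kuperberg, W. Kuperberg, Matoušek and Valtr [1].

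Answering a question of Bárány, those authors showed that ellipses of diameter at most 1 have Bárány number zero. They also showed that discs of bounded radius have Bárány number at least $10^{-5}$. Their ellipses are very thin and very numerous: they report widths down to $\exp(-c\varepsilon^{-1}\log^2(1/\varepsilon))$, and $\exp(c\varepsilon^{-1}\log(1/\varepsilon))$ ellipses per unit square. Their two theorems leave open whether this explosion is necessary, and what happens between discs and arbitrary ellipses.

We show that it is necessary, and that the exponent of $\varepsilon$ in their construction is optimal.

**Theorem 1.** *For every $\eta>0$ and all sufficiently small $\varepsilon>0$ the following holds. Suppose that the $(1+\varepsilon)$-enlargement of a packing of ellipses of diameter at most $1$ covers a square of side $4$. Then at least $\exp(\varepsilon^{-1+\eta})$ of the ellipses bite into the square, and one of them has axis ratio at least $\exp(\varepsilon^{-1+\eta})$.*

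Together with the construction in [1], this gives the following.

**Theorem 2.** *The class of ellipses of diameter at most $1$ and axis ratio at most $A$ has Bárány number $(\log A)^{-1+o(1)}$ as $A\to\infty$.*

**Remarks.** The only earlier lower bound of this kind that we know is the one for discs in [1], with the remark made there that it extends to bodies of bounded diameter and curvature. Related questions are simultaneous packing and covering by translates [5], and the dimension of the set left uncovered by a packing of discs or smooth convex sets [2, 3]. No result of those papers is used here.

The proof for discs in [1] passes to ever smaller regions into which no large disc bites, somewhat as in Schmidt's game [4]. We borrow this idea in extremal form. For ellipses the descent can stop, and we study a region where it does. Every small part of that region is visited by a long ellipse. Long ellipses bound channels, and curvature forces new long ellipses into each channel, so the channels keep multiplying. Two difficulties arise: the walls of a channel end, and new ellipses may enter from either end. We deal with the first by an induction on lengths, and with the second by alternating between the two directions.

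We do not determine the $o(1)$ term or the Bárány number of discs, and our argument is confined to the plane.

## 2. A smallest window

Throughout the proof, $q$ is a fixed positive integer and $R$ is large in terms of $q$. A *constant* is a positive number depending only on $q$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. Put
$$M=R^{20},\quad \alpha=R^{-17},\quad \rho=R^{-68},\quad \Lambda_j=R^{250+j},\quad \varepsilon=R^{-(q+271)}=\frac1{RM\Lambda_q}.$$
We show that a finite packing as in Theorem 1 has at least $2^k$ members, one of which has axis ratio at least $2^{k/3}$, where
$$k=\lfloor R/50\rfloor^q\gtrsim\varepsilon^{-q/(q+271)}.$$
This suffices. Indeed, the interiors of the $(1+2\varepsilon)$-enlargements of the ellipses biting into the square cover it, so finitely many of them do.

Call a point *free* if it is interior to no ellipse. For a centrally symmetric set $V$, let $MV$ be its dilate by $M$ about its center. A *window* is a centrally symmetric convex body $V$ such that

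- $V$ is covered by the enlargement,
- the center of $V$ is free, and
- every ellipse biting into $V$ is contained in $MV$.

There is a free point within distance $1/2$ of the center of the given square, and the unit disc around it is a window. The areas of windows are bounded away from zero, since $MV$ contains an ellipse. Fix a window $W$ whose area is less than twice their infimum. Then:

**(W)** *If $V\subset W$ is a centrally symmetric convex body with free center and at most half the area of $W$, then some ellipse bites into $V$ and is not contained in $MV$.*

Discard the ellipses that do not bite into $W$. By John's theorem we may apply an affine map so that $W$ lies between the discs of radii $1$ and $\sqrt2$ about its center $0$. All diameters are now at most $3M$.

**Choosing coordinates.** Apply (W) to the disc of radius $M^{-1/2}$ about a free point $p$ with $|p|\le1/2$. We find an ellipse containing a unit segment that starts within $2M^{-1/2}$ of $p$.

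Taking $p=0$, we get a segment $S_1$ of length $1/4$ in an ellipse $F_1$, starting near $0$. Since $0$ is free, $F_1$ lies in a half-plane with $0$ on its boundary. Choose $z$ with $|z|=1/4$ at distance at least $1/11$ from this half-plane and from the line of $S_1$. Either $z$ lies in an ellipse of diameter at least $1/100$, or there is a free point within $1/100$ of $z$. In both cases an ellipse $F_2\ne F_1$ contains a segment $S_2$ of length $1/200$ lying within $1/40$ of $z$.

Some line through the midpoint of $S_2$ meets the middle half of $S_1$ and makes angles $\gtrsim1$ with both segments. We take it as the $x$-axis, with $S_1$ on the left. The second coordinate $t$ is called *time*, and the length of the time range of an ellipse is its *height*. Rescale time so that length $3M$ becomes $1/\varepsilon$. Then all heights are at most $1/\varepsilon$. The segments $S_1,S_2$ contain graphs over an interval $I_0$ centered at $0$, of length
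$$\ell\asymp 1/(M\varepsilon)=R\Lambda_q.$$
These graphs are at distance $\asymp1$, and the trapezoid between them lies in $W$.

**Spines.** Let an ellipse $E$ have time range $[a,b]$. Its two extreme points in time are its *tips*, and it *spans* every subinterval of $[a,b]$. Its cross-section at time $t$ is $[m_E(t)-w_E(t),\,m_E(t)+w_E(t)]$. Here $m_E$ is affine and $w_E$ is a multiple of $\sqrt{(t-a)(b-t)}$. The graph of $m_E$ over $[a,b]$ is the *spine* of $E$. No other ellipse crosses it. Differentiation gives
$$-w_E''(t)=\frac{(b-a)^2\,w_E(t)}{4(t-a)^2(b-t)^2}\ \ge\ \frac{w_E(t)}{4\min(t-a,\,b-t)^2}.\tag{1}$$

If $f$ is nonnegative and concave on $[a,b]$, and $a<t\le t'<b$, then
$$\frac{b-t'}{b-t}\,f(t)\le f(t')\le\frac{t'-a}{t-a}\,f(t).\tag{2}$$
We apply this, and its mirror image, to the functions $w_E$ and to distances between spines.

**Lemma 1.** *Let $\varphi(x,t)=x-f(t)$ with $f$ affine, and let $1\le s\le1/\varepsilon$. Let $E$ have height $h$, and let $z\in E^\varepsilon$ have time $t_0$. Suppose that $|\varphi|\le d$ on the part of $E$ where $|t-t_0|\le s$. Then $\varphi$ varies by at most $2d\max(1,2h/s)$ on $E$. Moreover, some $y\in E$ has time within $1/2$ of $t_0$ and satisfies $|\varphi(y)-\varphi(z)|\le2d/s$.*

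**Proof.** Write $z=y+\varepsilon(y-c)$, where $y\in E$ and $c$ is the center. The times of $y$ and $z$ differ by at most $\varepsilon h/2\le1/2$. The homothety with center $y$ and ratio $\min(1,s/2h)$ maps $E$ into its part where $|t-t_0|\le s$. This proves the first assertion. In particular $\varphi$ varies by at most $4d/(\varepsilon s)$ on $E$, which proves the second. ∎

## 3. Cells

A *cell* $Q$ consists of an interval $I$, an *inner interval* $I^\circ\subset I$ at distance at least 1 from the ends of $I$, and two ellipses $E,F$ spanning $I$ with $m_E\le m_F$ on $I$. Its *walls* are $u=m_E$ and $v=m_F$, and its *width* is $d_Q=v-u$. The region between the walls is required to lie in $W$. On one occasion we use a *curved cell*, with walls $u=m_E+w_E$ and $v=m_F-w_F$.

An ellipse is *inside* $Q$ if its interior meets the region $u\le x\le v$, $t\in I$. Over $I$, its cross-sections then lie in $[u-d_Q,\,v+d_Q]$. We say that $Q$ has *margin* $\mu$ if every ellipse biting into the set
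$$u+\mu\le x\le v-\mu,\qquad t\in I^\circ,$$
is inside $Q$. The cell is *good* if it has margin $\rho\min_{I^\circ}d_Q$. A good cell stays good when its intervals are restricted. The *reach* of $Q$ is
$$r(Q)=\max_{t\in I^\circ}\frac{d_Q(t)}{\operatorname{dist}(t,\partial I)}.$$

**Lemma 2.** *Let $Q,Q'$ be cells with the same intervals. Suppose that $Q$ has margin $\mu$, and that over $I^\circ$ the cell $Q'$ lies between the walls of $Q$, at distance at least $\mu$ from both. Then $Q'$ has margin $9r(Q)$.*

**Proof.** An ellipse biting into $Q'$ at a time $t_0\in I^\circ$ is inside $Q$. If it is not inside $Q'$, then over $I$ it lies to one side, say to the left of the left wall $u'$ of $Q'$. Apply Lemma 1 with $f=u'$, $s=\operatorname{dist}(t_0,\partial I)$ and $d=4d_Q(t_0)$. At time $t_0$, the enlarged ellipse extends at most $8r(Q)$ beyond $u'$. ∎

The next lemma supplies new walls.

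**Lemma 3.** *Let $n$ be a constant. Let $Q$ be a good cell, possibly curved, whose interval $I$ consists of consecutive intervals $J^-,J,J^+$ of length $\tau\ge\Lambda_0/3$, with $I^\circ=J$. Suppose that $d\le d_Q\lesssim d$ on $I$, and that every ellipse inside $Q$ has a tip within time $R^2\tau/2$ of $J$.*

*Then there are $n$ ellipses inside $Q$, each of height at least $R^2\tau$ and each having a point over $J$, with the following property. If two of them both span $J^+$, or both span $J^-$, then their spines are at least $\alpha d$ apart at the midpoint of that interval.*

Note that each of these ellipses spans $J^-$ or $J^+$.

**Proof.** The left wall is concave and the right wall convex, so a line separates them. Change coordinates affinely, keeping horizontal lines horizontal, so that this line is $x=0$ and $\tau=d=1$. Over $I$, the walls and all ellipses inside $Q$ satisfy $|x|\lesssim1$.

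We choose the ellipses one at a time. Suppose that $E_1,\dots,E_{i-1}$ have been chosen. Take an interval $J'\subset J$ of length $\gtrsim1$, at distance $\gtrsim1$ from their tips and from the ends of $J$. *Mark* the two walls, the lines $x=m_{E_\nu}(t)$, and both boundary arcs of each $E_\nu$ that spans $J'$. The marked curves are bounded and are convex or concave, so near $J'$ their slopes are $\lesssim1$.

We first make an observation.

(∗) *Suppose that an axis-parallel square of side $\sigma$, lying over $J'$ between the walls, is contained in an ellipse $E$. Then $\partial E$ has a point between the walls at distance $\gtrsim\sigma^3R^{-4}$ from all marked curves other than the arcs of $E$.*

Indeed, one boundary arc of $E$ lies between the walls, say the right arc $e=m_E+w_E$. On the time range of the square, (1) gives $-e''\gtrsim\sigma R^{-4}$. Let $f$ be a marked line, the right wall, or the left arc of some $E_\nu\ne E$. Then $(f-e)''\gtrsim\sigma R^{-4}$, so $|f-e|\le\gamma$ holds on a set of measure $\lesssim(\gamma R^4/\sigma)^{1/2}$.

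Take $\gamma$ to be a small constant times $\sigma^3R^{-4}$. At some time in the middle half of the range, all these curves are farther than $\gamma$ from $e$. The left wall is to the left of the square. The right arc of an $E_\nu\ne E$ is either to the left of $E$, or beyond the left arc of that $E_\nu$. This proves (∗).

*Finding a free point.* We claim that there is a free point $p$ between the walls, over $J'$, at distance $\gtrsim R^{-16}$ from all marked curves. Start with a square of side $\gtrsim1$ between the walls, at distance $\gtrsim1$ from the marked curves. If it contains a free point, we are done. Otherwise it lies in a single ellipse $E$, and we apply (∗).

If $E$ is not one of the $E_\nu$, the resulting boundary point will do. If it is, then next to that point there is a square of side $\asymp R^{-4}$, outside all the $E_\nu$ and at distance $\gtrsim R^{-4}$ from the marked curves. This square either contains a free point or lies in an ellipse other than the $E_\nu$. In the latter case a second application of (∗) gives $p$.

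*Finding $E_i$.* Let $V$ be a square centered at $p$ whose side is a small constant times $R^{-16}$. By (W), some ellipse $E_i$ bites into $V$ and is not contained in $MV$. It is inside $Q$ because $Q$ is good.

If its height were less than $R^2$, Lemma 1 would bound its horizontal extent by a constant times $R^2$, and it would lie in $MV$. So its height is at least $R^2$. Lemma 1 also gives a point $y_i\in E_i$ within distance $\lesssim1/\Lambda_0$ of $V$. Hence $E_i$ differs from every earlier $E_\nu$, and $y_i$ is at distance $\gtrsim R^{-16}$ from each line $x=m_{E_\nu}(t)$.

*Separation.* Suppose that $E_i$ and $E_\nu$, with $\nu<i$, both span $J^+$. Let $\Delta$ be the distance between their spines at its midpoint. The spines do not cross over $J^+$, so $|m_{E_i}-m_{E_\nu}|\le6\Delta$ on $I$. Also $w_{E_i}\le\Delta$ at the midpoint, so by concavity $w_{E_i}\le6\Delta$ at the time of $y_i$. Thus $12\Delta\gtrsim R^{-16}$, and $\Delta\ge\alpha$. The case of $J^-$ is symmetric. ∎

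## 4. Trees of cells

We consider finite rooted trees whose nodes are cells with the same intervals. Each internal node has $b$ children, which are disjoint and lie between its walls. They leave $b+1$ *gaps* in it. For an internal node $Q$, let $g(Q)$ be the least width of a gap over $I^\circ$. For a leaf, put $g(Q)=\rho\min_{I^\circ}d_Q$.

We call this a *$b$-ary tree of cells* if the root has margin $g(\text{root})$ and
$$r(Q)\lesssim R^{-1}\min\bigl(g(Q),g(Q')\bigr)\quad\text{whenever $Q'$ is a child of $Q$.}\tag{3}$$
By Lemma 2 and induction from the root, every node $Q$ then has margin $g(Q)$. In particular, *all leaves are good*. The *depth* is the least distance from the root to a leaf.

Put $b_j=2(q-j)+2$, $k_0=0$, and $k_j=\lfloor R/50\rfloor(k_{j-1}+1)$.

**Proposition.** *Let $0\le j\le q$ and $\Lambda=\Lambda_j$. Let $Q$ be a good cell with $I=[-10\Lambda,10\Lambda]$ and $I^\circ=[-5\Lambda,5\Lambda]$. Suppose that every ellipse inside $Q$ has a tip within time $R^{3/2}\Lambda$ of $0$.*

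*Then $Q$, restricted either to $I=[3\Lambda,6\Lambda]$, $I^\circ=[4\Lambda,5\Lambda]$ or to the mirror images of these intervals, is the root of a $b_j$-ary tree of cells of depth at least $k_j$. If $j\ge1$, then $g(Q)\gtrsim\alpha d_Q(0)$.*

The statement may of course be translated in time.

**Proof.** For $j=0$, take the tree with one node. Let $j\ge1$, and write $\lambda=\Lambda_{j-1}=\Lambda/R$ and $b=b_j$. All cells below lie in the given one. A $b$-ary tree of cells of depth at least $k_j$ on the intervals $[3\Lambda,6\Lambda]$, $[4\Lambda,5\Lambda]$ will be called a *forward tree*. A *backward tree* is defined symmetrically.

**One step in a sealed cell.** Call a cell *sealed* if every ellipse inside it begins after time $-10\Lambda$. For $5\Lambda/2\le c\le3\Lambda$, a *$c$-cell* is a good sealed cell with
$$I=[c-10\lambda,10\Lambda],\qquad I^\circ=[c-5\lambda,5\Lambda].$$
We claim that a $c$-cell $Q$, restricted to the intervals of a $(c+20\lambda)$-cell, is the root of a $b$-ary tree of cells of depth at least $k_{j-1}+1$, with $g(Q)\gtrsim\alpha d_Q(c)$.

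Restrict $Q$ to $[c-10\lambda,c+10\lambda]$ and $[c-5\lambda,c+5\lambda]$. Every ellipse inside it begins within time $14R\lambda$ of $c$. The inductive hypothesis therefore gives a $(b+2)$-ary tree, the *old* tree. Its inner interval is $[a,a+\lambda]$, where $|a-c|\le5\lambda$.

Apply Lemma 3 to each old leaf, with $I=[a,a+\lambda]$ and $n=2b+2$. Call the resulting ellipses *needles*. They begin after $-10\Lambda$ and have height at least $R^2\lambda/3>20\Lambda$. So all of them span $[a+2\lambda/3,\,10\Lambda]$.

Now replace the old cells by new ones, starting at the root.

- The root keeps its walls.
- Any other internal cell takes as walls the spines of two needles, one lying in its first child and one in its last child.
- Every internal cell then drops its first and last children, with their descendants.
- An old leaf, unless it is the root, takes the outermost two of its needles as walls. In either case its other $2b$ needles, in consecutive pairs, bound $b$ new leaves.

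At time $a+5\lambda/6$, each new cell lies in the old cell that it replaces. The gaps of a formerly internal cell are at least its old value of $g$. An old leaf of least width $d$ has acquired gaps and children of width at least $\alpha d$. By (2), these distances drop by at most half up to time $5\Lambda$. Thus $g$ has dropped by at most half on each old node. On an old leaf it is now at least $\alpha d/2$, and on the new leaves below it at least $\rho\alpha d/2$.

Next consider a new cell replacing an old cell $P$. Its walls exist on $[a+2\lambda/3,10\Lambda]$. By (2), its width at a time $t\ge a+\lambda$ is
$$\lesssim d_P(a+\lambda)\,(t-a)/\lambda.$$
On the new inner interval, $\operatorname{dist}(t,\partial I)\gtrsim t-a$. So the new reach is $\lesssim d_P(a+\lambda)/\lambda$. If $P$ was internal, this is $\lesssim r(P)$. If $P$ was a leaf of least width $d$, it is $\lesssim d/\Lambda_0\le R^{-1}\rho\alpha d$. Hence (3) holds for the new tree.

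Finally, $g(Q)\gtrsim\alpha d_Q(c)$. This follows from the inductive hypothesis if $j\ge2$, and from the estimate for old leaves if $j=1$. The bound exceeds the margin of $Q$, and the claim is proved.

**Iterating the step.** Put $c_0=5\Lambda/2+10\lambda$ and start with a $c_0$-cell. The leaves produced by the step are $(c_0+20\lambda)$-cells, so we can apply the step to each of them. Perform it $\lfloor R/50\rfloor$ times in succession. At the end, restrict all cells to $[3\Lambda,6\Lambda]$ and $[4\Lambda,5\Lambda]$.

Attaching a tree to a leaf does not decrease the value of $g$ there, because $\rho$ is much smaller than $\alpha$. The final restriction does not decrease $g$, and multiplies reaches by at most 6. Each instance of (3) comes from a single step, so its constant does not depend on the number of steps. We conclude:

(∗∗) *Every $c_0$-cell $Q$ is the root of a forward tree with $g(Q)\gtrsim\alpha d_Q(c_0)$.*

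**Finding sealed cells.** A *forward cell* is a good cell with $I=[-\Lambda,10\Lambda]$ and $I^\circ=[0,5\Lambda]$. A *backward cell* is its mirror notion.

Let $Q$ be a forward cell, and put $d=d_Q(0)$ and $\beta=\alpha d/20$. By (2), $d/2\le d_Q\le6d$ on $I^\circ$. Let $\mathcal B$ be the family of ellipses inside $Q$ that span $[-10\Lambda,\Lambda]$. We claim that one of the following holds:

(a) $Q$ is the root of a forward tree with $g(Q)\gtrsim\alpha d$;

(b) $\mathcal B$ has $4b+2$ members whose spines are pairwise at least $\beta$ apart at time 0.

Suppose that (b) fails. Then at time 0 every spine of $\mathcal B$ is within $\beta$ of one of at most $4b+1$ such spines. These spines do not cross over $[-\Lambda,\Lambda]$. So at time $5\Lambda/2$, their lines lie in at most $4b+1$ intervals of length $7\beta<\alpha d/2$. Call these intervals *bad*.

Apply Lemma 3 with $J=[\Lambda,2\Lambda]$, $n=100b$, and $d/2$ as the lower bound on the width. Those of the resulting ellipses that belong to $\mathcal B$ span $J^-$. Their spines are $\alpha d/2$ apart at time $\Lambda/2$, hence more than $\beta$ apart at time 0. So there are at most $4b+1$ of them.

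The others begin after $-10\Lambda$ and have height at least $R^2\Lambda$, so they span $[2\Lambda,10\Lambda]$. Their spines are at least $\alpha d/2$ apart at time $5\Lambda/2$. Discard the outermost two, and consider the channels between consecutive remaining spines at that time. Each bad interval meets at most two channels. We can therefore select $b$ pairwise nonadjacent channels that meet no bad interval.

Give the selected channels the intervals of a $c_0$-cell. No member of $\mathcal B$ is inside them, so they are sealed. Their widths and the gaps they leave are at least $\alpha d/4$ up to time $5\Lambda$. On these intervals $r(Q)\lesssim d/\lambda$, so they are good by Lemma 2.

By (∗∗), they are roots of forward trees with $g\gtrsim\alpha^2d$. Attach these trees to $Q$. Since $r(Q)\lesssim d/\Lambda$ on the final intervals, (3) holds at $Q$, and we have (a).

**Alternating between the two directions.** Say that a forward cell $Q$ is *supported* by a backward cell $P$ if, at time 0, it lies in $P$ and $d_Q(0)\ge\alpha d_P(0)/20$. Supported backward cells are defined symmetrically.

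Suppose that a supported $Q$ is in case (b). Discard the outermost two of the $4b+2$ ellipses and pair the rest consecutively. This gives $2b$ cells with the intervals of backward cells, which we call the *successors* of $Q$. On $[-5\Lambda,0]$, their widths and their distances from the walls of $P$ are $\gtrsim\alpha^2d_P(0)$. Since $r(P)\lesssim d_P(0)/\Lambda$, Lemma 2 shows that they are good. They are therefore backward cells supported by $Q$.

We prove the following statement together with its mirror image.

*A supported forward cell $Q$ either is the root of a forward tree, or has $b$ successors that are roots of backward trees. In either case each root $Q^*$ concerned satisfies $g(Q^*)\gtrsim\alpha d_{Q^*}(0)$.*

Use induction on the number of spines meeting the cell at time 0. In case (a) there is nothing to prove. In case (b), each of the $2b$ successors either is the root of a backward tree, or has a successor that is the root of a forward tree. If the first alternative occurs $b$ times, we are done.

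Otherwise we obtain $b$ forward trees lying in distinct successors. At time 0, their roots are at least $\beta$ apart from each other and from the walls of $Q$. All these walls span $[-\Lambda,10\Lambda]$, so the gaps remain at least $\beta/2$ up to time $5\Lambda$. Each root has $g\gtrsim\alpha^3d_Q(0)$, while $r(Q)\lesssim d_Q(0)/\Lambda$. Attaching the trees to $Q$ gives a forward tree with $g(Q)\ge\beta/2$. This bound does not deteriorate in the induction.

Finally, the cell in the Proposition restricts to a forward cell and to a backward cell, each supporting the other. Either it is the root of a forward tree, or it has $b$ successors carrying backward trees. In the second case its own walls span $[-10\Lambda,\Lambda]$, so we can attach these trees to it in the same way. ∎

## 5. Counting the ellipses

It remains to find a cell to which the Proposition applies with $j=q$. We return to the trapezoid between $S_1$ and $S_2$ over $I_0$.

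**A curved cell.** Let $f_0$ and $f_m$ be the functions whose graphs lie in $S_1$ and $S_2$. Let $f_1,\dots,f_{m-1}$ be, in order, the spines of the ellipses other than $F_1,F_2$ that span $I_0$ between these segments.

At time 0, put $K_\nu=[f_{\nu-1},f_\nu]$ for $1\le\nu\le m$. Add intervals $K_0$ and $K_{m+1}$ of length 1 at the two ends. Write $d_\nu=|K_\nu|$. There is an index $1\le i\le m$ such that
$$d_\nu\le\ell^{1/4}e_\nu\ \text{ for all }\nu,\qquad\text{where }e_\nu=d_i+\operatorname{dist}(K_i,K_\nu).\tag{4}$$
Otherwise each $K_i$ would lie within $\ell^{-1/4}d_\nu$ of some other $K_\nu$. This would give $d_1+\dots+d_m\lesssim\ell^{-1/4}$, which is false.

Let $E,F$ be the ellipses containing the graphs of $f_{i-1},f_i$. Consider the curved cell between them, with $I=I_0$ and $I^\circ=\frac12I_0$. We claim that it has margin $\lesssim d_i/\sqrt\ell$.

Take an ellipse other than $E$ lying to the left of the cell. Let $\nu<i$ be least such that it lies to the left of $f_\nu$. We bound how far its enlargement extends beyond $f_\nu$ over $\frac12I_0$.

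- If $\nu\ge1$ and the ellipse is not $F_1$, Lemma 1 gives the bound $\lesssim d_\nu/\ell$.
- If $\nu=0$ or the ellipse is $F_1$, its diameter gives the bound $\lesssim\varepsilon M\asymp1/\ell$.

By (4), both bounds are $\lesssim e_\nu/\sqrt\ell$. For $F_1$, where $\nu=1$, use $1\le\ell^{1/4}(e_1+d_1)\lesssim\ell^{1/2}e_1$. On the other hand, $f_{i-1}-f_\nu\ge\frac12\operatorname{dist}(K_i,K_\nu)$ on $\frac12I_0$. So this ellipse intrudes by $\lesssim d_i/\sqrt\ell$.

The same displacement estimates apply to $E$ itself. Its boundary arc differs from $f_{i-1}$ by a concave function with values in $[0,2d_i]$, whose slope near $\frac12I_0$ is $\lesssim d_i/\ell$. So $E$ also intrudes by $\lesssim d_i/\sqrt\ell$. The right side is symmetric, and the claim follows.

Let $G$ be the width of this curved cell. By (1), $G''=-w_E''-w_F''$ varies by at most a constant factor on $\frac12I_0$, and is at least $\varepsilon^2(w_E+w_F)$. Also
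$$d_i\le G(0)+2w_E(0)+2w_F(0).$$
Since $G\ge0$, it follows that $\max_{\frac12I_0}G\gtrsim d_i(\varepsilon\ell)^2\asymp d_i/M^2$.

Expanding $G$ about its minimum on $\frac12I_0$, we find an interval $J^-\cup J\cup J^+\subset\frac12I_0$, with parts of length $\tau\asymp\ell$, on which $G$ is comparable to this maximum. Let $d$ be the minimum of $G$ on that interval. The margin is then $\lesssim M^2d/\sqrt\ell$, which is far below $\rho d$. No ellipse inside the cell spans $I_0$, so each has a tip in $I_0$.

**The initial cell.** Apply Lemma 3 with $n=7$. Reversing time if necessary, we get four ellipses spanning $J^+$ whose spines are at least $\alpha d$ apart at its midpoint. The middle two bound a cell with $I=J^+$ and with $I^\circ$ the middle half of $J^+$.

Over $I^\circ$, its width and its distances from the curved walls are at least $\alpha d/2$. As in Lemma 2, Lemma 1 gives it a margin $\lesssim d/\tau$, so it is good. Every ellipse inside it has a tip within time $\ell\lesssim R\Lambda_q$.

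After restriction and translation in time, this cell satisfies the hypotheses of the Proposition with $j=q$. We obtain a binary tree of cells of depth at least $k_q\ge k$. Its leaves have distinct left walls, so *the packing has at least $2^k$ ellipses*.

**The axis ratio.** The leaves are disjoint and lie in $W$, so one of them has width $\lesssim2^{-k}$ throughout its interval. Let $E_0$ be the ellipse carrying its left wall, and put $\varphi=x-m_{E_0}(t)$. The height of $E_0$ is at least $3\Lambda_q=3/(RM\varepsilon)$. By Lemma 1, $\varphi$ varies by $\lesssim RM2^{-k}$ on $E_0$.

Suppose that all axis ratios in the original coordinates are at most $A$. For each ellipse $F$ there is then a $\theta>0$ such that, up to translations,
$$\theta E_0\subset F\subset A^2\theta E_0.$$
Comparing heights gives $\theta\le RM$. So $\varphi$ varies by at most $s$ on every ellipse, where $s\asymp A^2R^2M^22^{-k}$.

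Put $V=W\cap\{|\varphi-\varphi(0)|\le s\}$. An ellipse biting into $V$ lies in $MW$ and in the strip $|\varphi-\varphi(0)|\le Ms$. Hence it lies in $MV$, and $V$ is a window. Its area is $\lesssim s\cdot\operatorname{area}(W)$, so the choice of $W$ forces $s\gtrsim1$. Therefore $A\ge2^{k/3}$, and Theorem 1 is proved. ∎

**Proof of Theorem 2.** The lower bound follows from Theorem 1. The upper bound follows from the estimates reported in [1]. As they are given there without details, we indicate a crude count that suffices.

The construction in [1] places an affinely regular $2n$-gon, circumscribed about an ellipse, in a triangle. The remainder is cut into $2n-2$ triangles standing on the same base line. This pattern is repeated affinely until the remaining triangles lie in the enlargement of an initial ellipse. One may take $n\asymp\varepsilon^{-1/2}$.

Each generation multiplies the heights of the triangles by at most $(1+\cos(\pi/n))/2=1-\Omega(\varepsilon)$. The process may stop once the heights have dropped by a fixed power of $\varepsilon$. So there are $O(\varepsilon^{-1}\log(1/\varepsilon))$ generations.

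Each generation multiplies the number of triangles by at most $2n$, and their areas by at least a fixed power of $1/n$. Hence both the number of ellipses per unit square and the reciprocal of their least area are at most $\exp(O(\varepsilon^{-1}\log^2(1/\varepsilon)))$. The diameters are at most 1, so the axis ratios obey the same bound. ∎

## References

[1] K. Kuperberg, W. Kuperberg, J. Matoušek and P. Valtr, Almost-tiling the plane by ellipses, *Discrete Comput. Geom.* 22 (1999), 367–375; arXiv:math/9804040.

[2] D. G. Larman, On the Besicovitch dimension of the residual set of arbitrarily packed disks in the plane, *J. London Math. Soc.* 42 (1967), 292–302.

[3] S. Maio and D. Ntalampekos, On the Hausdorff dimension of the residual set of a packing by smooth curves, arXiv:2010.15000.

[4] W. M. Schmidt, On badly approximable numbers and certain games, *Trans. Amer. Math. Soc.* 123 (1966), 178–199.

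[5] C. Zong, Simultaneous packing and covering in the two-dimensional Euclidean plane II, arXiv:0706.1808.
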